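\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\Lip}{\operatorname{Lip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title[Strong Feller property for SPDEs with L\'evy noise]
{A sharp criterion for the strong Feller property of parabolic SPDEs with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider semilinear parabolic equations in a Hilbert space in which the eigenmode with eigenvalue $\gamma_n$ is forced by an independent L\'evy process of amplitude $\beta_n>0$. Let $g(\lambda)=\max_{\gamma_n\le\lambda}\log^+(1/\beta_n)$. We prove that the strong Feller property holds for every bounded Lipschitz drift if and only if $\int_1^\infty g(\lambda)\lambda^{-2}\,d\lambda<\infty$. The criterion applies to stable noise of every index $\alpha\in(0,2]$ and to many non-symmetric noises. It removes the restriction $\alpha>1$ from the theorem of Priola and Zabczyk, and it allows noise that is analytic in space. As a consequence, the two-dimensional Navier--Stokes equations with such Gaussian or stable forcing are exponentially ergodic in total variation. The proof alternates the refined basic coupling with the synchronous coupling on a growing number of modes.
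\end{abstract}

\maketitle

\section{Introduction and main results}\label{section1}

The smoothing and ergodic properties of stochastic evolution equations with jump noise have been studied by many authors (see e.g.\ \cite{PZ,PSXZ,Xu,Zh,DXZ2}). The basic model is
\begin{equation}\label{spde}
dX_t=\big(-AX_t+F(X_t)\big)\,dt+\sum_{n\ge1}\beta_ne_n\,dZ^n_t,\qquad X_0=x\in H.
\end{equation}
Here $(e_n)_{n\ge1}$ is an orthonormal basis of a real Hilbert space $H$, $Ae_n=\gamma_ne_n$ with $0<\gamma_1\le\gamma_2\le\dots\to\infty$, the amplitudes $\beta_n$ are positive, and $Z^1,Z^2,\dots$ are independent copies of a real L\'evy process $Z$. The transition semigroup $(P_t)_{t\ge0}$ is \emph{strong Feller} if $P_tf$ is continuous for all $t>0$ and all bounded measurable $f$. This property is the usual route to ergodicity in total variation.

For symmetric $\alpha$-stable $Z$ and bounded Lipschitz $F$, Priola and Zabczyk \cite{PZ} proved the strong Feller property under the conditions
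\begin{equation}\label{PZcond}
\alpha>1,\qquad \beta_n\ge c\,\gamma_n^{-\theta}\quad\text{for some }\theta<1-1/\alpha.
\end{equation}
Exponential ergodicity in total variation was then obtained in \cite{PSXZ}, again assuming \eqref{PZcond}. Similar restrictions appear in \cite{Xu,DXZ2}. They make the gradient bound for the linear equation integrable at $t=0$, so that $F$ can be treated as a perturbation. For $\alpha\le1$ that bound is never integrable. Derivative formulas give a second method, which was applied in \cite{Zh} to a different noise, a cylindrical Wiener process with a single random time change.

Rough noise is also the standard hypothesis in the Gaussian case \cite[Chapter 7]{DZ}, unless $F$ takes values in the range of the noise, so that Girsanov's theorem applies \cite{MS}. For the two-dimensional Navier--Stokes equations, the strong Feller property and mixing in total variation were proved for amplitudes lying between two suitable powers of $\gamma_n$ \cite{FM,Fe,GM}. For smoother noise, the asymptotic strong Feller property \cite{HM} and asymptotic couplings give mixing in Wasserstein-type distances \cite{HM2,KS}.

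These works leave two questions open. \emph{Is \eqref{spde} strong Feller when $\alpha\le1$? And, for any $\alpha\in(0,2]$, how fast may $\beta_n$ decay?} We answer both. Our tool is the combination of the refined basic coupling of Luo and Wang \cite{LW} with the synchronous coupling, which Liang, Majka and Wang \cite{LMW} used to study the ergodicity of McKean--Vlasov equations in $\R^d$.

Let $a\ge0$ be the Gaussian variance of $Z$ and $\nu$ its L\'evy measure. As in \cite{LW,LMW}, set
\[
\mu_v=\nu\wedge(\delta_v*\nu),\qquad J(r)=\inf_{|v|\le r}\mu_v(\R).
\]
Write $Z_A(t)=\sum_n\beta_ne_n\int_0^te^{-\gamma_n(t-s)}\,dZ^n_s$. \emph{Throughout the paper, the noise satisfies the following two conditions.
\begin{itemize}
\item[(N-i)] Either $a>0$, in which case we put $\alpha=2$, or there are $\alpha\in(0,2)$, $\kappa\in(0,1]$ and $c_0>0$ such that $J(r)\ge c_0r^{-\alpha}$ for $0<r\le\kappa$.
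\item[(N-ii)] $\sup_{t\le1}\Ee|Z_A(t)|^p<\infty$ for some $p\in(0,1]$.
\end{itemize}}
For symmetric $\alpha$-stable $Z$ (Brownian motion if $\alpha=2$), condition (N-i) holds, and (N-ii) is equivalent to $\sum_n\beta_n^\alpha/\gamma_n<\infty$. The latter is necessary for the linear equation to have $H$-valued solutions; see \cite[Section 4]{PZ}.

Fix $\sigma\in[0,1)$, and let $H_{-\sigma}$ be the completion of $H$ in the norm $|A^{-\sigma}x|$. \emph{For the drift we use the condition
\begin{itemize}
\item[(F)] $F:H\to H_{-\sigma}$ is bounded and Lipschitz continuous, with Lipschitz constant $L$.
\end{itemize}}
The setting of \cite{PZ,PSXZ} is $\sigma=0$. We write $\|\cdot\|_{\var}$ for the total variation norm, so that mutually singular probability measures are at distance $2$. Finally, let
\[
g(\lambda)=\max\{\log^+(1/\beta_n):\gamma_n\le\lambda\},\qquad \max\emptyset=0.
\]

\begin{theorem}\label{main1}
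{\rm(a)} Suppose that
\begin{equation}\label{logint}
\int_1^\infty\frac{g(\lambda)}{\lambda^2}\,d\lambda<\infty.
\end{equation}
Then for every $F$ satisfying {\rm(F)} and every $t>0$ there is a constant $C(t)$ such that
\begin{equation}\label{grad}
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le C(t)|x-y|,\qquad x,y\in H.
\end{equation}
In particular, $(P_t)_{t\ge0}$ is strong Feller.

{\rm(b)} Suppose that \eqref{logint} fails. Then there are a bounded $C^\infty$ map $F:H\to H$, with bounded derivatives of all orders, and a Borel set $D\subset H$ such that $P_t\I_D$ is discontinuous at $0$ for every $t>0$.
\end{theorem}

Condition \eqref{logint} does not involve $\alpha$. It is only a lower bound on $\beta_n$, and it allows $\beta_n=\exp(-\gamma_n^{\vartheta})$ for any $\vartheta\in(0,1)$. To our knowledge, both parts of the theorem are new for Gaussian noise as well. An explicit bound on $C(t)$ is given in Theorem \ref{quant}. For stable noise with polynomial amplitudes, $C(t)$ has the same order as for the linear equation, with neither of the restrictions on $\alpha$ and $\theta$ in \eqref{PZcond}.

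\begin{theorem}\label{main2}
Let $Z$ be symmetric $\alpha$-stable with $\alpha\in(0,2]$, and let $\beta_n\ge c\gamma_n^{-\theta}$ for some $c>0$ and $\theta\ge0$. Under {\rm(F)}, estimate \eqref{grad} holds with $C(t)=Ct^{-\theta-1/\alpha}$ for $t\in(0,1]$.
\end{theorem}

The exponent cannot be improved, as one sees by taking $F=0$, $\beta_n=\gamma_n^{-\theta}$, $t=1/\gamma_n$ and $x-y$ a small multiple of $e_n$.

The last part of the paper concerns long-time behaviour. The next result extends the infinite-dimensional ergodic theorem of \cite{PSXZ} to all indices and to smooth noise.

\begin{theorem}\label{main3}
Assume {\rm(F)} and \eqref{logint}. Then \eqref{spde} has a unique invariant probability measure $\pi$, and there are $C,\varrho>0$ such that
\begin{equation}\label{erg}
\|P_t(x,\cdot)-\pi\|_{\var}\le C(1+|x|^p)e^{-\varrho t},\qquad x\in H,\ t>0.
\end{equation}
\end{theorem}

The method also applies to drifts that are only locally Lipschitz. Consider the vorticity equation on the torus $\mathbb T^2=\R^2/(2\pi\mathbb Z)^2$,
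\begin{equation}\label{nse}
d\omega=(\eta\Delta\omega-u\cdot\nabla\omega)\,dt+\sum_{k\in\mathbb Z^2\setminus\{0\}}\beta_ke_k\,dZ^k_t,\qquad u=\nabla^\perp\Delta^{-1}\omega.
\end{equation}
Here $\eta>0$ is arbitrary, $H$ is the space of mean-zero functions in $L^2(\mathbb T^2)$, $(e_k)$ is the real trigonometric basis, and $\gamma_k=\eta|k|^2$.

\begin{theorem}\label{main4}
Let $Z$ be symmetric $\alpha$-stable with $\alpha\in(0,2]$. Assume $\sum_k\beta_k^\alpha<\infty$ and \eqref{logint}. Then the mild solutions of \eqref{nse} are global, and their semigroup is strong Feller. It has a unique invariant probability measure $\pi$, and \eqref{erg} holds for every $p\in(0,\alpha\wedge1)$.
\end{theorem}

For stable noise, the existence of invariant measures for \eqref{nse} was studied in \cite{DXZ1}. Uniqueness was proved in \cite{PZZ} for a degenerate subordinated Brownian noise. Unlike \cite{HM,PZZ}, we require all modes to be forced. We do not claim that \eqref{logint} is necessary for the particular drift in \eqref{nse}.

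\begin{remark}
Besides the couplings of \cite{LW,LMW}, we use two known ideas. Coupling the low modes while the high modes dissipate is classical in the ergodic theory of SPDEs \cite{KS}, and inequality \eqref{onestep} below is of the type used in \cite{HM} to check the asymptotic strong Feller property. Alternating control and dissipation, with a frequency cut-off that tends to infinity in finite time, is the strategy of Lebeau and Robbiano \cite{LR} for the null controllability of the heat equation. Logarithmic refinements of that strategy are given in \cite{DM}.
\end{remark}

We close the introduction with some examples.
\begin{itemize}
\item[(1)] Condition (N-i) holds whenever $\nu(dz)\ge cz^{-1-\alpha}\I_{\{0<z\le1\}}\,dz$. Thus one-sided, truncated and tempered stable processes are covered.

\item[(2)] Let $\gamma_n=n^2$ and $\beta_n=1$. This is the heat equation on $(0,\pi)$ with cylindrical $\alpha$-stable noise, treated in \cite{PZ} for $\alpha>1$. Theorems \ref{main2} and \ref{main3} apply for all $\alpha\in(0,2]$.

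\item[(3)] In the same equation take $\beta_n=\exp(-n^2/\log^q(n+1))$ with $q>0$. Then \eqref{logint} holds if and only if $q>1$. If $F=0$, the $n$-th coordinate of $X_t$ is stable with centre $e^{-n^2t}x_n$ and scale of order $\beta_nn^{-2/\alpha}$. Since $\sum_ne^{-n^2t}n^{2/\alpha}/\beta_n<\infty$, the linear equation satisfies \eqref{grad} for every $q>0$. Hence, for $q\le1$, a smooth bounded drift can destroy the strong Feller property of the linear equation.

\item[(4)] Theorem \ref{main4} applies to the real-analytic noise with $\beta_k=e^{-|k|}$.
\end{itemize}

Section \ref{section2} contains the coupling construction and the proofs of Theorems \ref{main1}(a) and \ref{main2}. Theorem \ref{main1}(b) is proved in Section \ref{section3}, and Theorems \ref{main3} and \ref{main4} in Section \ref{section4}.

\section{Gradient estimates for SPDEs with L\'evy noise}\label{section2}

In this section we assume (F). Solutions are understood in the mild sense:
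\begin{equation}\label{mild}
X_t=e^{-tA}x+\int_0^te^{-(t-s)A}F(X_s)\,ds+Z_A(t).
\end{equation}
The operator $e^{-tA}:H_{-\sigma}\to H$ has norm at most $t^{-\sigma}$. Almost surely $Z_A(s)\in H$ for almost every $s$, so the contraction principle gives a unique continuous path $X-Z_A$ for which \eqref{mild} holds. Thus $X$ is a measurable functional of the noise, and it is a Markov process. By the singular Gronwall lemma \cite[Lemma 7.1.1]{He}, two solutions driven by the same noise satisfy $|X_s-Y_s|\le C_t|x-y|$ for $s\le t$. Therefore, for bounded Lipschitz $f$,
\begin{equation}\label{sync}
\sup_{s\le t}\Lip(P_sf)\le C_t\Lip(f).
\end{equation}

\subsection{Coupling approach to gradient estimates: general framework}

The following statement reduces \eqref{grad} to halving the distance between two solutions in a short time.

\begin{proposition}\label{iterate}
Let $\tau_j,C_j>0$, $j\ge0$, be such that for all bounded Lipschitz $f$,
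\begin{equation}\label{onestep}
\Lip(P_{\tau_j}f)\le\tfrac12\Lip(f)+C_j\|f\|_\infty.
\end{equation}
Then \eqref{grad} holds for all $t\ge\sum_j\tau_j$, with $C(t)=\sum_j2^{-j}C_j$.
\end{proposition}

\begin{proof}
Write $P_tf=P_{\tau_0}\cdots P_{\tau_{l-1}}P_sf$ with $0\le s\le t$. By \eqref{onestep} and \eqref{sync},
\[
\Lip(P_tf)\le2^{-l}C_t\Lip(f)+\|f\|_\infty\sum_{j<l}2^{-j}C_j.
\]
Let $l\to\infty$. The total variation norm is the supremum over Lipschitz $f$ with $\|f\|_\infty\le1$, so the claim follows.
\end{proof}

To verify \eqref{onestep} we couple the low modes one by one, as follows.

\begin{lemma}\label{coupling}
For every $u\in\R$ there is a coupling $(Z,Z')$ of two copies of $Z$ such that $U_t=u+Z_t-Z'_t$ stays at $0$ once it has reached $0$, and has the following properties.
\begin{itemize}
\item[(i)] $\Ee|U_t|\le|u|$ for all $t\ge0$.
\item[(ii)] $\Pp(U_h\ne0)\le C|u|h^{-1/\alpha}$ for $h\in(0,1]$, where $C$ depends only on the law of $Z$.
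\item[(iii)] $\inf_{|u|\le R}\Pp\big(U_h=0,\ \sup_t|U_t|\le2|u|\big)>0$ for all $h,R>0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $u=0$ take $Z'=Z$. Exchanging $Z$ and $Z'$ if necessary, we may assume $u>0$.

If $a>0$, reflect the Brownian component until $U$ reaches $0$, and couple everything else synchronously. Then $U$ is a Brownian motion of variance $4a$ absorbed at $0$, and (i)--(iii) follow from the reflection principle and scaling.

If $a=0$, we use the refined basic coupling. Recall from \cite{LW} that $\mu_v$ is finite for $v\ne0$ and that $\delta_v*\mu_{-v}=\mu_v$. Let $\rho_v=d\mu_v/d\nu\le1$. Suppose that $Z$ jumps by $z$ at time $t$, and that $v=U_{t-}\wedge\kappa>0$. Using an independent uniform mark, let $Z'$ jump by
\[
\begin{cases}
z+v&\text{with probability }\tfrac12\rho_{-v}(z),\\
z-v&\text{with probability }\tfrac12\rho_{v}(z),\\
z&\text{otherwise.}
\end{cases}
\]
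Apart from these modifications, $Z'$ has the same increments as $Z$. Then $U$ is a Markov chain on $[0,\infty)$, absorbed at $0$. It jumps at rate $\mu_v(\R)$, by $-v$ or $+v$ with equal probabilities. The rate is constant on $(\kappa,\infty)$, and each jump from $(0,\kappa]$ leads to $0$ with probability $1/2$. Hence $U$ has finitely many jumps on bounded intervals.

We check that $Z'$ has the law of $Z$. Write $\Ee e^{i\xi Z_t}=e^{-t\psi(\xi)}$. In It\^o's formula for $e^{i\xi Z'_t}$, the modified jumps add to the compensator the term $e^{i\xi Z'_{t-}}\,dt$ multiplied by
\[
\frac12\int\big(e^{i\xi(z+v)}-e^{i\xi z}\big)\,\mu_{-v}(dz)+\frac12\int\big(e^{i\xi(z-v)}-e^{i\xi z}\big)\,\mu_v(dz).
\]
This vanishes because $\delta_v*\mu_{-v}=\mu_v$. So $e^{i\xi Z'_t+t\psi(\xi)}$ is a martingale for each $\xi$, and $Z'$ is a L\'evy process with exponent $\psi$.

Since $U$ is a non-negative local martingale, (i) holds. For (iii), consider the event that the first $\lceil u/\kappa\rceil$ jumps of $U$ go downwards and occur before time $h$. All jump rates are at least $J(\kappa)>0$, so its probability is bounded below for $u\le R$.

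For (ii) we may assume $u\le\kappa h^{1/\alpha}$. Let $m$ be the largest integer with $2^mu\le\kappa h^{1/\alpha}$. For $0\le i\le m+1$, the first $i$ jumps all go upwards with probability $2^{-i}$, and they lead to the state $2^iu$. For $i\le m$, the jump rate at that state is at least $c_02^{(m-i)\alpha}/h$ by (N-i). Put
\[
h_i=c_1h\,2^{-(m-i)\alpha/2},\qquad c_1=1-2^{-\alpha/2},
\]
so that $\sum_{i=0}^mh_i\le h$. If $U_h\ne0$, then either the first $m+1$ jumps go upwards, or for some $i\le m$ the first $i$ jumps go upwards and the next holding time exceeds $h_i$. Therefore
\[
\Pp(U_h\ne0)\le2^{-m-1}+\sum_{i=0}^m2^{-i}\exp\big(-c_0c_12^{(m-i)\alpha/2}\big)\le C2^{-m}.
\]
As $2^{-m}<2u/(\kappa h^{1/\alpha})$, this proves (ii).
\end{proof}

We next describe the effect of such a coupling on two solutions. Fix $\lambda_*\ge3$ with $16L(2/\lambda_*)^{1-\sigma}\le1-\sigma$. For $\lambda\ge\lambda_*$ and $M\ge1$, set
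\begin{equation}\label{times}
\tau=2/\lambda,\qquad h=\tau\,(20M)^{-1/(1-\sigma)}.
\end{equation}
Call $n$ a \emph{low mode} if $\gamma_n\le\lambda$, and let $\Pi$ be the orthogonal projection onto the low modes. Let $X$ and $Y$ start from $x$ and $y$ and be driven by two copies $(Z^n)$ and $(Z'^n)$ of the noise which agree outside the low modes. Put
\[
w=x-y,\qquad u_n=\frac{\langle w,e_n\rangle}{\beta_n},\qquad U^n_t=u_n+Z^n_t-Z'^n_t,\qquad W_t=\sum_{\gamma_n\le\lambda}\beta_nU^n_te_n.
\]
Then $W_0=\Pi w$. Subtracting the mild equations and integrating by parts, we get
\begin{align*}
X_t-Y_t={}&e^{-tA}(w-\Pi w)+W_t-\int_0^tAe^{-(t-s)A}W_s\,ds\\
&+\int_0^te^{-(t-s)A}\big(F(X_s)-F(Y_s)\big)\,ds.
\end{align*}
Hence, on the event that $W_t=0$ for all $t\ge h$,
\begin{equation}\label{path}
\begin{split}
|X_t-Y_t|\le{}&e^{-\lambda t}|w|+|W_t|\I_{\{t<h\}}+\lambda\int_0^h|W_s|\,ds\\
&+L\int_0^t(t-s)^{-\sigma}|X_s-Y_s|\,ds.
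\end{split}
\end{equation}
The next lemma shows that $h$ is short enough for the drift not to amplify the excursions of $W$.

\begin{lemma}\label{halve}
Let $r\ge0$, and let $m\ge0$ be a bounded measurable function on $[0,\tau]$ such that
\[
m(t)\le r\big(e^{-\lambda t}+M\I_{\{t<h\}}+\lambda hM\big)+L\int_0^t(t-s)^{-\sigma}m(s)\,ds,\qquad t\le\tau.
\]
Then $m(\tau)\le r/2$.
\end{lemma}

\begin{proof}
Let $I$ be the supremum of the last term over $t\le\tau$. By \eqref{times} and the choice of $\lambda_*$,
\[
\lambda hM\le\frac1{10},\qquad Mh^{1-\sigma}=\frac{\tau^{1-\sigma}}{20},\qquad\frac{L\tau^{1-\sigma}}{1-\sigma}\le\frac1{16}.
\]
Also $\int_0^{t\wedge h}(t-s)^{-\sigma}\,ds\le h^{1-\sigma}/(1-\sigma)$. Inserting the assumed bound into the integral gives $I\le(2r+I)/16$, that is, $I\le2r/15$. Since $\tau>h$, we conclude that $m(\tau)\le(e^{-2}+\frac1{10}+\frac2{15})r\le r/2$.
\end{proof}

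\subsection{Gradient estimates for \eqref{spde}: general L\'evy noise}

Let $N(\lambda)$ be the number of low modes. No separate assumption on it is needed.

\begin{lemma}\label{count}
There is a constant $C$ such that $N(\lambda)\le C\lambda e^{2g(\lambda)}$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
Put $b_n=\beta_n\wedge1$ and $\xi_n=b_n\int_0^1e^{-\gamma_n(1-s)}\,dZ^n_s$. These variables are independent, and $\sum_n\xi_n^2<\infty$ a.s.\ by (N-ii). Hence $\sum_n\Ee(1\wedge\xi_n^2)<\infty$. By (N-i), $\operatorname{Re}\psi(\xi)\ge c\xi^2$ for $|\xi|\le1$. Thus
\[
2\Ee(1\wedge\xi_n^2)\ge1-|\Ee e^{i\xi_n}|\ge1-\exp\Big(-cb_n^2\int_0^1e^{-2\gamma_ns}\,ds\Big)\ge c'b_n^2/\gamma_n.
\]
So $\sum_nb_n^2/\gamma_n<\infty$, and each low mode contributes at least $e^{-2g(\lambda)}/\lambda$ to this sum.
\end{proof}

\begin{theorem}\label{quant}
Let $G(\lambda)=g(\lambda)+\log\lambda$. There is a constant $K$, independent of $F$, such that
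\[
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le e^{KG(\lambda)}|x-y|,\qquad x,y\in H,
\]
whenever $\lambda\ge\lambda_*$ and $t\ge K\int_\lambda^\infty G(s)s^{-2}\,ds$.
\end{theorem}

\begin{proof}
(i) Fix $\lambda\ge\lambda_*$, and take $M=1\vee\sqrt{N(\lambda)}$ in \eqref{times}. Couple the low modes independently by Lemma \ref{coupling}, with $u=u_n$, and couple the other modes synchronously. Let $E=\{W_h=0\}$. On $E$ the coupling is synchronous after time $h$, so \eqref{path} holds. By Lemma \ref{coupling}(i) and (ii),
\begin{gather*}
\Ee|W_t|\le\sum_{\gamma_n\le\lambda}|\langle w,e_n\rangle|\le M|w|,\\
\Pp(E^c)\le Ch^{-1/\alpha}\sum_{\gamma_n\le\lambda}|u_n|\le Ch^{-1/\alpha}Me^{g(\lambda)}|w|.
\end{gather*}
The function $m(t)=\Ee(|X_t-Y_t|\I_E)$ is bounded on $[0,\tau]$, because $F$ and $\Ee|W_t|$ are bounded. Taking expectations in \eqref{path} and applying Lemma \ref{halve}, we get $m(\tau)\le|w|/2$. Consequently,
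\[
|P_\tau f(x)-P_\tau f(y)|\le\tfrac12\Lip(f)|w|+2\|f\|_\infty\Pp(E^c).
\]
We have $G(\lambda)\ge1$. By Lemma \ref{count}, both $\log M$ and $\log(1/h)$ are at most a constant times $G(\lambda)$. So there is $K_1\ge1$, independent of $F$, such that
\begin{equation}\label{step}
\Lip(P_{2/\lambda}f)\le\tfrac12\Lip(f)+e^{K_1G(\lambda)}\|f\|_\infty,\qquad\lambda\ge\lambda_*.
\end{equation}

(ii) For $i\ge0$ let $\lambda_i=2^i\lambda$ and $m_i=\lceil2K_1G(\lambda_{i+1})\rceil+1$. Then
\[
2^{-m_i}e^{K_1G(\lambda_{i+1})}\le\tfrac12,\qquad m_i\le4K_1G(\lambda_{i+1}).
\]
Apply Proposition \ref{iterate}, using \eqref{step} first $m_0$ times with $\lambda_0$, then $m_1$ times with $\lambda_1$, and so on. Since $G$ is increasing, the total time is
\[
\sum_{i\ge0}\frac{2m_i}{\lambda_i}\le32K_1\sum_{i\ge0}\int_{\lambda_{i+1}}^{\lambda_{i+2}}\frac{G(s)}{s^2}\,ds\le32K_1\int_\lambda^\infty\frac{G(s)}{s^2}\,ds.
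\]
The resulting constant is at most
\[
2\sum_{i\ge0}2^{-(m_0+\dots+m_{i-1})}e^{K_1G(\lambda_i)}\le2e^{K_1G(\lambda)}+2\sum_{i\ge1}2^{-i}\le4e^{K_1G(\lambda)}.
\]
The theorem follows with $K=32K_1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main1}${\rm(a)}]
By \eqref{logint}, $\int_\lambda^\infty G(s)s^{-2}\,ds\to0$ as $\lambda\to\infty$. Hence Theorem \ref{quant} applies to every $t>0$.
\end{proof}

\begin{remark}
If $g(\lambda)\le C\lambda^\vartheta$ with $\vartheta\in(0,1)$, we may take $\lambda$ of order $t^{-1/(1-\vartheta)}$. This gives $C(t)\le\exp(Ct^{-\vartheta/(1-\vartheta)})$ for $t\le1$.
\end{remark}

\subsection{Gradient estimates for \eqref{spde}: stable noise}

For stable noise, the dependence on $N(\lambda)$ can be removed by coupling all low modes at once. We condition on the time changes, as in \cite{Zh}.

\begin{proof}[Proof of Theorem $\ref{main2}$]
Write $Z^n_t=B^n(S^n_t)$, where the $B^n$ are Brownian motions, the $S^n$ are $\alpha/2$-stable subordinators (linear functions if $\alpha=2$), and all are independent. Then $\Ee(1/S^n_h)=Ch^{-2/\alpha}$ with $C<\infty$.

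Fix $\lambda\ge\lambda_*$ and take $M=1$ in \eqref{times}. For low modes put $\varphi_n(s)=u_n\min(s/S^n_h,1)$, and let $B$ and $\varphi$ be the vectors with components $B^n$ and $\varphi_n$. Conditionally on the subordinators, couple $B+\varphi$ maximally with a standard Brownian vector $B'$. Put $Z'^n_t=B'^n(S^n_t)$ for low modes and $Z'^n=Z^n$ for the others. Then $(Z'^n)$ is a copy of the noise. Let $E=\{B'=B+\varphi\}$. The Cameron--Martin formula and Pinsker's inequality give
\[
\Pp(E^c)\le\frac12\,\Ee\Big(\sum_{\gamma_n\le\lambda}\frac{u_n^2}{S^n_h}\Big)^{1/2}\le Ch^{-1/\alpha}\lambda^\theta|w|=C'\lambda^{\theta+1/\alpha}|w|.
\]
On $E$ we have $U^n_t=u_n-\varphi_n(S^n_t)$. Hence $|W_t|\le|w|$ for all $t$, and $W_t=0$ for $t\ge h$. By \eqref{path} and Lemma \ref{halve}, applied pathwise, $|X_\tau-Y_\tau|\le|w|/2$ on $E$. Thus \eqref{step} holds with $C\lambda^{\theta+1/\alpha}$ in place of $e^{K_1G(\lambda)}$.

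Now apply Proposition \ref{iterate} with $\tau_j=2/\lambda_j$ and $\lambda_j=(j+1)^2\max(\lambda_*,4/t)$. Then $\sum_j\tau_j\le t$, and $\sum_j2^{-j}\lambda_j^{\theta+1/\alpha}\le Ct^{-\theta-1/\alpha}$ for $t\le1$.
\end{proof}

\section{Failure of the strong Feller property}\label{section3}

We construct a drift that relays a signal along a sequence of modes. Each mode passes on the signal, but not its own noise. When \eqref{logint} fails, the relay lasts forever, however small the initial signal is.

\begin{proof}[Proof of Theorem $\ref{main1}${\rm(b)}]
(i) We first select the modes. For $j\ge0$ let
\[
\Lambda_j=\min\{\gamma_n:2^j\le\log(1/\beta_n)<2^{j+1}\},\qquad\min\emptyset=\infty.
\]
Then $g(\lambda)\le1+\sum_j2^{j+1}\I_{\{\lambda\ge\Lambda_j\}}$. As \eqref{logint} fails, $\sum_j2^j/\Lambda_j=\infty$. The series still diverges after we discard the indices with $\Lambda_j>4^j$.

The remaining series has a divergent subseries, with indices $j_1<j_2<\cdots$, such that $j_{k+1}-j_k\to\infty$. Indeed, for $q=1,2,\dots$ in turn, choose a residue class modulo $q$ along which the series diverges. Append finitely many of its terms with sum at least $1$, starting at least $q$ places after the last chosen index.

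Let $n_k$ be a mode attaining $\Lambda_{j_k}$. Write $f_k=e_{n_k}$, $\Gamma_k=\gamma_{n_k}$ and $g_k=\log(1/\beta_{n_k})$. The sequence $(g_k)$ is strictly increasing, and
\begin{equation}\label{modes}
g_{k+1}/g_k\to\infty,\qquad\Gamma_k\le g_k^2,\qquad\sum_kg_k/\Gamma_k=\infty.
\end{equation}
Deleting finitely many terms preserves \eqref{modes}. So we may assume $g_k\ge8$ and $e^{g_k/8}\ge3eg_k^2$ for all $k$.

(ii) Next we bound the noise in these modes. By (N-ii), applied to the first coordinate, and \cite[Theorems 25.3 and 25.18]{Sa}, we have $\int_{|z|>1}|z|^p\,\nu(dz)<\infty$ and $\Ee\sup_{s\le1}|Z_s|^p<\infty$. Integration by parts on unit intervals shows that, for $\gamma\ge\gamma_1$ and $s\le t$,
\[
\Big|\int_0^se^{-\gamma(s-r)}\,dZ_r\Big|\le\Big(2+\frac2{1-e^{-\gamma_1}}\Big)\max_{0\le i\le\lfloor t\rfloor}\ \sup_{r\le1}|Z_{i+r}-Z_i|.
\]
Hence the independent events
\[
\Omega_k=\Big\{\sup_{s\le t}|\langle Z_A(s),f_k\rangle|\le e^{-g_k/2}\Big\}
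\]
satisfy $\Pp(\Omega_k)\ge(1-Ce^{-pg_k/2})_+^{t+1}$, with $C$ independent of $t$ and $k$. Deleting finitely many more terms, we may assume $Ce^{-pg_k/2}\le1/2$ for all $k$. Then, for every $t>0$,
\begin{equation}\label{events}
\Pp\Big(\bigcap_{k\ge1}\Omega_k\Big)>0,\qquad\lim_{m\to\infty}\Pp\Big(\bigcap_{k\ge m}\Omega_k\Big)=1.
\end{equation}

(iii) Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Define
\begin{gather*}
F(x)=\sum_{k\ge1}e^{-g_{k+1}/4}\,\chi\big(e^{g_k/2}\langle x,f_k\rangle\big)f_{k+1},\\
D=\{x\in H:\langle x,f_k\rangle\ge2e^{-g_k/2}\text{ for some }k\}.
\end{gather*}
By \eqref{modes}, $\sum_ke^{-g_{k+1}/4+lg_k/2}<\infty$ for every $l\ge0$. So $F$ is smooth and bounded, together with all its derivatives.

Fix $t>0$. On $\bigcap_{k\ge1}\Omega_k$ the drift vanishes along $Z_A$ up to time $t$. The solution starting from $0$ then equals $Z_A$, and $X_t\notin D$. By \eqref{events},
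\begin{equation}\label{atzero}
P_t\I_D(0)<1.
\end{equation}

(iv) Now let $X$ start from $y_m=e^{-g_m/4}f_m$, and work on $\bigcap_{k\ge m}\Omega_k$. Let $I_m,I_{m+1},\dots$ be consecutive closed intervals, the first starting at $0$, where $I_k$ has length $g_k/(8\Gamma_k)$. By \eqref{modes} they cover $[0,\infty)$. We claim that for all $k\ge m$,
\begin{equation}\label{relay}
\langle X_s,f_k\rangle\ge2e^{-g_k/2},\qquad s\in I_k\cap[0,t].
\end{equation}
All coordinates of $F$ are non-negative. So for $k=m$, equation \eqref{mild} gives
\[
\langle X_s,f_m\rangle\ge e^{-g_m/4}e^{-g_m/8}-e^{-g_m/2}\ge2e^{-g_m/2}.
\]
Suppose that \eqref{relay} holds for $k$, and let $s\in I_{k+1}\cap[0,t]$. Then $\langle F(X_r),f_{k+1}\rangle=e^{-g_{k+1}/4}$ for almost every $r\in I_k$. The length of $I_k$ is at least $1/(8g_k)\ge g_{k+1}^{-2}$. For $r$ in the last portion of $I_k$ of length $g_{k+1}^{-2}$, we have $\Gamma_{k+1}(s-r)\le1+g_{k+1}/8$. Keeping only this portion of the integral in \eqref{mild}, we obtain
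\[
\langle X_s,f_{k+1}\rangle\ge\frac{e^{-3g_{k+1}/8}}{e\,g_{k+1}^2}-e^{-g_{k+1}/2}\ge2e^{-g_{k+1}/2}.
\]
This proves \eqref{relay}, and so $X_t\in D$. By \eqref{events}, $P_t\I_D(y_m)\to1$, while $y_m\to0$. In view of \eqref{atzero}, $P_t\I_D$ is discontinuous at $0$.
\end{proof}

\section{Exponential ergodicity in total variation}\label{section4}

We use Harris' theorem in the following form; see \cite[Section 1]{HMS}. Suppose that $V\ge0$ satisfies
\begin{equation}\label{lyap}
P_tV\le Ce^{-ct}V+C,\qquad t\ge0,
\end{equation}
for some $c,C>0$. Suppose also that each sublevel set $S$ of $V$ is \emph{small}, that is, $\sup_{x,y\in S}\|P_T(x,\cdot)-P_T(y,\cdot)\|_{\var}<2$ for some $T=T(S)$. Then there is a unique invariant probability measure $\pi$, and $\|P_t(x,\cdot)-\pi\|_{\var}\le C'(1+V(x))e^{-\varrho t}$ for some $C',\varrho>0$.

\subsection{Exponential ergodicity: bounded drifts}

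\begin{proof}[Proof of Theorem $\ref{main3}$]
Splitting $[0,t]$ into intervals of length at most one and using (N-ii), we get $\sup_{t\ge0}\Ee|Z_A(t)|^p\le C\sum_{i\ge0}e^{-p\gamma_1i}<\infty$. Moreover, $\int_0^\infty\|A^\sigma e^{-tA}\|\,dt<\infty$. So \eqref{mild} gives \eqref{lyap} for $V(x)=|x|^p$.

It remains to show that balls are small. Put
\[
q_t(r)=\inf_{|x-y|\le r}\Big(1-\tfrac12\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\Big).
\]
By Theorem \ref{main1}(a), $q_1(r)>0$ for small $r$. Take $\lambda=\lambda_*$ and $M=2$ in \eqref{times}, and use the coupling from the proof of Theorem \ref{quant}. Let $E$ be the event that $U^n_h=0$ and $\sup_t|U^n_t|\le2|u_n|$ for all low modes $n$. By Lemma \ref{coupling}(iii), $\Pp(E)\ge c(r)>0$ whenever $|x-y|\le r$. On $E$ we have $|W_t|\le2|w|$, so \eqref{path} and Lemma \ref{halve} give $|X_\tau-Y_\tau|\le r/2$. Therefore
\[
q_{\tau+t}(r)\ge c(r)\,q_t(r/2).
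\]
Iterating, we see that for every $r$ there is an integer $l$ with $q_{l\tau+1}(r)>0$.
\end{proof}

\subsection{Exponential ergodicity: the Navier--Stokes equations}

Suppose now that $F:H\to H_{-\sigma}$ is only Lipschitz on bounded sets, and that $Z_A$ has locally bounded paths in $H$. Let $F_R$ be the composition of $F$ with the projection onto the closed ball of radius $R$. It satisfies (F). The solutions with drifts $F_R$ agree until they leave the corresponding balls, and so they define a maximal solution up to an explosion time $\zeta$. We send it to a cemetery state at time $\zeta$. A truncation argument, as in \cite{FM}, gives the following.

\begin{proposition}\label{local}
In this setting, \eqref{logint} implies that $x\mapsto P_t(x,\cdot)$ is continuous in total variation for every $t>0$.
\end{proposition}

\begin{proof}
Fix $R_0,\varepsilon>0$. Choose $R$ with $\Pp(\sup_{s\le1}|Z_A(s)|>R-R_0-2)\le\varepsilon$. Then choose $s\in(0,t\wedge1]$ with $s^{1-\sigma}\sup|A^{-\sigma}F_R|\le1-\sigma$. By \eqref{mild}, a solution with drift $F_R$ and $|x|\le R_0$ stays in the ball of radius $R-1$ up to time $s$ with probability at least $1-\varepsilon$. Its semigroup $P^R$ thus satisfies $\|P_s(x,\cdot)-P^R_s(x,\cdot)\|_{\var}\le2\varepsilon$. By Theorem \ref{main1}(a), for $|x|,|y|\le R_0$,
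\[
\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le\|P_s(x,\cdot)-P_s(y,\cdot)\|_{\var}\le4\varepsilon+C_{R,s}|x-y|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main4}$]
(i) The drift is $F(\omega)=-\operatorname{div}(u\omega)$. We have $\|u\|_{L^4}\le C|\omega|$ and $L^{4/3}\subset H^{-1/2}(\mathbb T^2)$. So $F$ comes from a bounded bilinear map into $H^{-3/2}(\mathbb T^2)$, and it is Lipschitz on bounded sets with $\sigma=3/4$.

Fix $T>0$ and let $M_k=\sup_{t\le T}|Z^k_t|$. Then $\Ee(1\wedge\beta_k^2M_k^2)\le C_T\beta_k^\alpha$, so $\sum_k\beta_k^2M_k^2<\infty$ a.s. Integration by parts bounds the $k$-th coordinate of $Z_A$ on $[0,T]$ by $2\beta_kM_k$. Hence the series for $Z_A$ converges uniformly, and $Z_A$ is c\`adl\`ag in $H$. In particular, Proposition \ref{local} applies. The $M_k$ are independent, and each is arbitrarily small with positive probability. Treating the tail of the series and its first terms separately, we obtain
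\begin{equation}\label{ball}
\Pp\Big(\sup_{t\le T}|Z_A(t)|\le\varepsilon\Big)>0\qquad\text{for all }\varepsilon>0.
\end{equation}

(ii) We prove non-explosion and \eqref{lyap} for $V(x)=(1+|x|^2)^{p/2}$, where $0<p<\alpha\wedge1$. Let $\Pi_m$ be the projection onto the modes $|k|\le m$. Let $\omega^m$ be the Galerkin approximation starting from $\Pi_mx$, and $\mathcal L_m$ its generator. We have $\langle F(x),x\rangle=0$ on $\Pi_mH$, and
\[
V(x+z)+V(x-z)-2V(x)\le2\min(|z|^2,|z|^p).
\]
By scaling, the noise in mode $k$ contributes at most $C\beta_k^\alpha$ to $\mathcal L_mV$. Therefore
\[
\mathcal L_mV\le-p\eta(V-1)+C\sum_k\beta_k^\alpha.
\]
By It\^o's formula, uniformly in $m$,
\begin{equation}\label{gal}
\Ee V(\omega^m_t)\le e^{-p\eta t}V(x)+C,\qquad\Pp\Big(\sup_{t\le T}|\omega^m_t|>R\Big)\le\frac{V(x)+CT}{R^p}.
\end{equation}
For $t<\zeta$,
\[
\omega_t-\omega^m_t=(\omega_t-\Pi_m\omega_t)+\Pi_m\int_0^te^{-(t-s)A}\big(F(\omega_s)-F(\omega^m_s)\big)\,ds.
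\]
The first term on the right tends to $0$ locally uniformly on $[0,\zeta)$, since $\omega$ is c\`adl\`ag. By the local Lipschitz property and the singular Gronwall lemma, so does $\omega-\omega^m$. Fatou's lemma and \eqref{gal} now give $\zeta=\infty$ a.s., and then \eqref{lyap}. The strong Feller property follows from Proposition \ref{local}.

(iii) Finally, we show that the ball of any radius $R$ is small. By Proposition \ref{local}, there is $r>0$ such that $\|P_1(x,\cdot)-P_1(y,\cdot)\|_{\var}\le1$ for $|x|,|y|\le r$. The Galerkin argument also shows that the solution $\bar\omega$ without noise satisfies $|\bar\omega_t|\le e^{-\eta t}|x|$. Choose $T>0$ with $e^{-\eta T}R\le r/2$. By the singular Gronwall lemma there is $\varepsilon>0$ such that, on the event in \eqref{ball}, $|\omega_T-\bar\omega_T|\le r/2$ for all $|x|\le R$. Thus $P_T(x,\{|\cdot|\le r\})\ge c>0$ for $|x|\le R$. Running two independent solutions up to time $T$, we get
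\[
\|P_{T+1}(x,\cdot)-P_{T+1}(y,\cdot)\|_{\var}\le2-c^2,\qquad|x|,|y|\le R.
\]
Harris' theorem completes the proof.
\end{proof}

\begin{remark}
Proposition \ref{local} also covers the Navier--Stokes equations on $\mathbb T^3$. Take for $H$ the mean-zero divergence-free fields in $H^1$. Since $u\cdot\nabla u\in L^{3/2}\subset H^{-1/2}$, one can again take $\sigma=3/4$. Hence, under the assumptions on the noise in Theorem \ref{main4}, the probability that the strong solution blows up by time $t$ depends continuously on the initial velocity.
\end{remark}

\end{document}
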